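\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\hA}{\widehat A}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\orth}{orth}
\DeclareMathOperator{\KL}{KL}
\allowdisplaybreaks

\begin{document}
\title{Online Low-Rank Quantile Regression and the Exact Price of Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantile regression with a $d\times d$ coefficient matrix of rank $r$, when observations arrive one at a time and the learner cannot store a full matrix. We determine how much accuracy this restriction costs. We first give a sub-gradient method that stores $O(dk)$ numbers, for any $k\gtrsim r$. It converges from an arbitrary starting point, with no moment condition on the noise and no condition on the singular values. Its squared error after $t$ observations is $O(dr\log(ed/k)/t)$ uniformly over rank-$r$ matrices, and it improves to the offline rate $O(dr/t)$ once the singular values clear an explicit threshold. We then prove that no algorithm can remove the logarithm. For essentially every subquadratic budget of $S$ bits, the minimax rate at time $T$ is $(dr/T)\log(d^2/S)$. At rank one we also find the sharp constant. A signal of size $\sigma$ passes from unrecoverable to consistently estimable at $T=\tau(1-\tau)\,d\log(d^2/S)/\{h(0)\sigma\}^2$, where $\tau$ is the quantile level and $h$ is the least favorable noise density.
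\end{abstract}

\section{Introduction}

Online learning replaces a stored data set by a small state that is revised as observations arrive. The basic statistical question is whether the saving in storage must be paid for in accuracy. For quantile regression with a vector parameter, \citet{sxz} showed that it need not be, at the level of rates. Sub-gradient descent, which keeps only its current iterate, attains the offline rate under heavy-tailed noise and has logarithmic regret.

Their paper ends with an open problem about the low-rank model
\begin{equation}\label{eq:model}
Y_t=\ip{X_t}{M^*}+\xi_t,\qquad X_t,M^*\in\RR^{d\times d},\qquad \operatorname{rank}(M^*)\le r,
\end{equation}
where the conditional $\tau$-th quantile of $\xi_t$ given $X_t$ is zero. Offline, the minimax squared Frobenius error is of order $dr/T$ \citep{cp}, and the check loss attains it under heavy tails \citep{slcx}. An online method keeps a low-rank iterate, so it discards most of every sub-gradient. \citet{sxz} ask how much statistical information survives this truncation.

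Existing theory for online low-rank estimation is mostly local. \citet{jkn}, \citet{hsz} and \citet{lccx} analyze smooth losses from a warm start, under conditions on the smallest singular value. A warm start supplies the singular subspaces, and finding these is the step at which memory matters. Recent work on online quantile regression treats inference \citep{wlww} and sparsity \citep{zl}, but not low rank. Global guarantees are known in streaming principal component analysis \citep{mcj,hp,bdwy,jjkns,al}, where the sample size carries a factor $\log d$. \citet{bgj} showed that online gradient descent needs such a factor in related problems, which does not rule out a better algorithm.

Lower bounds for all memory-limited learners are known for sparse regression \citep{sd}, for regression at very high precision \citep{ssv,oai}, and for tensor principal component analysis \citep{dh}. The tensor bounds are polynomial in $d$. For matrices they give nothing beyond the offline rate once the memory can hold a single vector. The results closest to ours are in query models. \citet{ser} show that logarithmically many matrix-vector products are needed to find a top eigenvector. \citet{kw} show that $\Omega(\log(d^2/m)/\log\log d)$ rounds of $m$ linear measurements are needed to recover a noisy low-rank matrix. Neither result covers arbitrary compression of the data or identifies a minimax rate.

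This paper answers the question of \citet{sxz} with matching upper and lower bounds. Our contributions are as follows.
\begin{enumerate}
\item We give a one-pass method with $O(dk)$ storage, $k\gtrsim r$, that needs no warm start, spectral gap, bounded condition number, noise moment or known horizon. Its error is $O(dr\log(ed/k)/t)$ for every $M^*$, and $O(dr/t)$ when the nonzero singular values are not too small. Its regret grows as $dr\log T$ (Theorems~\ref{thm:upper} and~\ref{thm:regret}).
\item We prove that every learner with $S$ bits of memory has worst-case error of order at least $(dr/T)\log(e+d^2/S)$ (Theorem~\ref{thm:lower}). In contrast to the vector case, storage proportional to the number of parameters is therefore \emph{not} enough for the offline rate. Corollary~\ref{cor:minimax} gives the exact rate.
\item At rank one we locate an all-or-nothing transition, including its constant (Theorem~\ref{thm:sharp}). Under the least favorable noise, the check-loss sub-gradient reaches the threshold that no $S$-bit learner can beat.
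\end{enumerate}

Section~\ref{sec:main} presents the algorithm and the results, Section~\ref{sec:proof} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:disc} discusses limitations. The appendices contain the other proofs. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_*$ for the nuclear norm, and $\sigma_1\ge\dots\ge\sigma_r\ge0$ for the singular values of $M^*$. Unnumbered constants $c,C>0$ may change from line to line.

\section{Online low-rank quantile regression with limited memory}\label{sec:main}

The observations in \eqref{eq:model} are independent and identically distributed. Let $\rho_\tau(u)=u(\tau-\II\{u<0\})$ be the check loss, and let
\[
\mathcal L(M)=\EE\{\rho_\tau(Y-\ip XM)-\rho_\tau(\xi)\}
\]
be the excess risk. It is finite without any moment condition on $\xi$. Fix $\kappa\ge1$ and a noise scale $b>0$.

\begin{assumption}[Random covariate]\label{as:x}
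Whenever $\fro\Gamma=1$, we have $\EE\ip X\Gamma^2\ge1$ and $\EE\exp(\ip X\Gamma^2/\kappa^2)\le2$.
\end{assumption}

\begin{assumption}[Noise distribution]\label{as:noise}
The conditional distribution function $H_X$ of $\xi$ given $X$ satisfies
\[
\kappa^{-1}\min\{|u|/b,1\}\le|H_X(u)-\tau|\le\kappa|u|/b\qquad\text{for all }u\in\RR .
\]
\end{assumption}

After rescaling, these include the Gaussian design and the density conditions of \citet{sxz}. They also allow non-Gaussian designs and heteroscedastic noise with no finite mean.

\subsection{Online Learning}

Fix a width $k\le d$ and put
\[
L=2\lceil\log_4(2d/k)\rceil\asymp\log(ed/k).
\]
Given an iterate $M$ of rank at most $k$, a stepsize $\eta$ and a batch $\mathcal D$, the usual sub-gradient update is
\begin{equation}\label{eq:hatA}
\hA=M-\frac{\eta}{|\mathcal D|}\sum_{(X,Y)\in\mathcal D}\big(\II\{Y\le\ip XM\}-\tau\big)X .
\end{equation}
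We never form $\hA$. For $Q\in\RR^{d\times k}$, the products $\hA Q$ and $\hA^\top Q$ can be accumulated one observation at a time. This takes $O(dk)$ storage and $O(d^2k)$ operations per observation. For $W\in\RR^{d\times k}$, let $\orth(W)$ be a $d\times k$ matrix with orthonormal columns whose span contains the columns of $W$.

\medskip\noindent\emph{One stage.} The inputs are $M$, $\eta$ and a multiple $n$ of $L$. Every occurrence of $\hA$ below uses a fresh batch, so a stage consumes $3n$ observations.
\begin{enumerate}
\item \emph{Search.} Let $Q_0=\orth(\Omega)$ for a standard Gaussian $\Omega\in\RR^{d\times k}$. For $\ell=0,\dots,L-1$, with batches of size $n/L$, set $Q_{\ell+1}=\orth(\hA Q_\ell)$ for even $\ell$ and $Q_{\ell+1}=\orth(\hA^\top Q_\ell)$ for odd $\ell$.
\item \emph{Refine.} With a batch of size $n$, set $Q=\orth(\hA Q_L)$.
\item \emph{Truncate.} With a batch of size $n$, compute $QQ^\top\hA$ in factored form. Replace each singular value $x$ by $(x-\varepsilon)_+$, where $\varepsilon=C_1\eta\sqrt{d/n}$, and return the result $M^+$.
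\end{enumerate}
The search is a noisy power method \citep{hp}, and the last step is singular value soft-thresholding.

\medskip\noindent\emph{Schedule.} Start from any $M^{(0)}$ of rank at most $k$, and take $D_0\ge\max\{b,\fro{M^{(0)}-M^*}\}$. Stage $j=0,1,\dots$ maps $M^{(j)}$ to $M^{(j+1)}$ using
\[
D_j=\max\{(1-c_*/4)^jD_0,\,b\},\qquad\eta_j=c_\eta D_j,\qquad n_j=L\big\lceil C_2\,dr\,(1+c_*/8)^{(j-J)_+}\big\rceil ,
\]
where $J$ is the first index with $D_J=b$. The two-phase form of this schedule follows \citet{sxz}. Write $\hM_t$ for the iterate held when observation $t$ arrives. The first $J$ stages last
\[
t_1=3n_0J=O\big(drL\lceil\log(D_0/b)\rceil\big)
\]
rounds.

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{as:x} and~\ref{as:noise}, there are constants $c_*,c_\eta,C_0,C_1,C_2,c,C$, depending only on $\kappa$, with the following property. Let $\min\{C_0r,d\}\le k\le d$. For every $T\ge2$, with probability at least $1-C\log(TD_0/b)e^{-k/32}$, the following bounds hold for all $t\le T$.
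\begin{enumerate}
\item In phase one, where $t\le t_1$, we have $\fro{\hM_t-M^*}\le CD_0\exp\{-ct/(drL)\}$.
\item In phase two, where $t>t_1$, put $\bar t=t-t_1+drL$ and $\lambda_t^2=b^2dL/\bar t$. Then
\begin{equation}\label{eq:oracle}
\fro{\hM_t-M^*}^2\le C\bigg[\frac{b^2dr}{\bar t}+\sum_{i:\,\sigma_i>0}\min\Big\{\sigma_i^2,\frac{\lambda_t^4}{\sigma_i^2}\Big\}+\frac{r^2\lambda_t^4}{b^2}\bigg].
\end{equation}
\end{enumerate}
\end{theorem}

The algorithm does not use $T$, and the horizon may be doubly exponential in $k$. Each minimum in \eqref{eq:oracle} is at most $\lambda_t^2$, and $r\lambda_t^2\le b^2$. This gives the first statement below, and the second follows by substitution.

\begin{corollary}\label{cor:rates}
On the event of Theorem~\ref{thm:upper}, for $t_1<t\le T$,
\[
\fro{\hM_t-M^*}^2\le Cb^2\,drL/\bar t .
\]
Let $\sigma_{\min}$ be the smallest nonzero singular value of $M^*$. If $\bar t\ge dL^2\max\{r,b^2/\sigma_{\min}^2\}$, then
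\[
\fro{\hM_t-M^*}^2\le Cb^2\,dr/\bar t .
\]
\end{corollary}

Thus every fixed matrix is eventually estimated at the offline rate, with no logarithm and no dependence on $\sigma_1/\sigma_{\min}$. A singular value incurs an extra cost only while it is near the moving threshold $\lambda_t$. It crosses that threshold once, so the cost does not accumulate in the regret.

\begin{theorem}\label{thm:regret}
On the event of Theorem~\ref{thm:upper},
\[
\textsf{\upshape Regret}_T:=\sum_{t=1}^T\mathcal L(\hM_t)\le C\,drL\,D_0+C\,b\,dr\log T .
\]
\end{theorem}

Both the initial error and the storage constraint enter only through the first term, which does not grow with $T$.

\subsection{Limits of Learning with Finite Storage}

We now show that the factor $L$ is necessary. An \emph{$S$-bit learner} appends a string $Z_t\in\{0,1\}^S$ to a record in each round $t$. The string may be any function of $(X_t,Y_t)$, the earlier strings, $t$ and a random seed. The estimate $\hM$ may be any function of the seed and the whole record. A \emph{one-pass learner with $S$ bits of memory} is the special case in which only the latest string is kept. Computation within a round is unrestricted.

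The lower bound holds already for the following regular models.

\begin{assumption}[Regular model]\label{as:reg}
The entries of $X$ are independent $N(0,1)$ variables. The variable $\xi/b$ is independent of $X$, has $\tau$-th quantile zero, and has a positive, locally absolutely continuous density $h$. For some $K_h$, the score $\psi=-h'/h$ satisfies
\[
|\psi(y)-\psi(y')|\le K_h(1+|y-y'|),\qquad\int e^{\psi^2/K_h^2}\,h\le2 .
\]
\end{assumption}

Suitably centered Gaussian, logistic, Student and asymmetric Laplace noise all qualify. Write $\mathcal I=\int\psi^2h$ for the Fisher information. The density $h$ is continuous, positive and bounded, so Assumptions~\ref{as:x} and~\ref{as:noise} hold with $\kappa$ depending on $h$.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{as:reg}, there is $c>0$ depending only on $h$ with the following property. Let $d\ge24$, $1\le r\le d$, $S\ge1$ and $T\ge dr\log(e+d^2/S)$. For every $S$-bit learner there is a matrix $M^*$ with rank at most $r$ and $\fro{M^*}\le b$ such that, after $T$ observations,
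\[
\PP\bigg\{\fro{\hM-M^*}^2\ge c\,b^2\,\frac{dr}{T}\log\Big(e+\frac{d^2}{S}\Big)\bigg\}\ge\frac12 .
\]
\end{theorem}

The theorem applies to every finite-precision implementation of the Riemannian recursion proposed by \citet{sxz}, and to any other truncation rule.

The idea of the proof is as follows. A learner that knows nothing can retain only a fraction of order $S/d^2$ of the information in an observation. Knowledge of $M^*$ lets it compress better, but only in proportion to that knowledge. Information therefore grows at most exponentially from a small initial level, and about $\log(d^2/S)$ doublings are needed. The fraction $S/d^2$ is a nonlocal form of the Fisher information bound of \citet{bho}. Tracking the exponential growth of information is an idea of \citet{ser}.

Let $\mathcal R(S,T)$ be the infimum of all $R$ for which some one-pass learner with $S$ bits of memory has $\PP(\fro{\hM-M^*}^2\le R)\ge2/3$ for every $M^*$ with rank at most $r$ and $\fro{M^*}\le b$.

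\begin{corollary}\label{cor:minimax}
In the setting of Theorem~\ref{thm:lower}, suppose that
\[
Cd(r+\log\log T)\log T\le S\le d^2/\log^2T .
\]
Then, with constants depending only on $h$,
\[
\mathcal R(S,T)\asymp b^2\,\frac{dr}{T}\log\frac{d^2}{S}.
\]
\end{corollary}

With unrestricted memory the rate is $b^2dr/T$, and Theorem~\ref{thm:upper} attains it with $k=d$. Any budget $S\le d^{2-c}$ loses a factor of order $\log d$. Raising the storage from nearly $dr$ to $d^{1.99}$ changes only the constant.

\subsection{A Sharp Threshold}

At rank one the constant can be identified. Write $\cos(\hM,M^*)=\ip{\hM}{M^*}/(\fro{\hM}\fro{M^*})$, with value zero if $\hM=0$.

\begin{theorem}\label{thm:sharp}
Suppose Assumption~\ref{as:reg} holds with $b=1$ and a fixed $h$. Fix $\alpha\in(1,2)$, $\beta>0$ and $\epsilon\in(0,1)$. Let $S=\lfloor d^\alpha\rfloor$, $\sigma=d^{-\beta}$ and $M^*=\sigma uv^\top$ with unit vectors $u,v$, and let $d\to\infty$.
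\begin{enumerate}
\item Suppose $u,v$ are independent and uniform on the sphere, and
\[
T\le(1-\epsilon)\,\frac{d\log(d^2/S)}{\mathcal I\sigma^2}.
\]
Then every $S$-bit learner has $\EE\cos^2(\hM,M^*)\to0$.
\item Suppose
\[
T\ge(1+\epsilon)\,\frac{\tau(1-\tau)}{h(0)^2}\cdot\frac{d\log(d^2/S)}{\sigma^2}.
\]
Then a one-pass learner with $S$ bits of memory, which knows $\sigma$ and $h(0)$ and uses only check-loss sub-gradients, achieves $\fro{\hM-M^*}/\sigma\to0$ in probability, uniformly in $u,v$.
\end{enumerate}
\end{theorem}

For the asymmetric Laplace density $h=\tau(1-\tau)e^{-\rho_\tau}$ and its rescalings, $\mathcal I=h(0)^2/\{\tau(1-\tau)\}$. The two thresholds then coincide. Among noise laws with a given $h(0)$, the minimax threshold is therefore the classical variance constant $\tau(1-\tau)/h(0)^2$ times $d\log(d^2/S)/\sigma^2$. Just below it, no learner has any correlation with the truth in the limit, although an offline estimator is already consistent.

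\section{Proof of Theorem~\ref{thm:upper}}\label{sec:proof}

For a fixed iterate $M$, let $A=\EE\hA=M-\eta\nabla\mathcal L(M)$. We first show that $A$ contracts toward $M^*$. We then show that one stage loses almost none of this contraction. Set
\[
c_1=\frac1{15\kappa^5},\qquad c_\eta=\frac{c_1}{\kappa^6},\qquad c_*=\frac{c_1c_\eta}{8},
\]
and take $C_1$ from Lemma~\ref{lem:noise}.

\begin{lemma}\label{lem:pop}
Let $z=\fro{M-M^*}$, $D\ge\max\{z,b\}$ and $\eta=c_\eta D$. Then $\fro{A-M^*}\le(1-c_*)D$. If $D=b$, then $\fro{A-M^*}\le(1-c_*)z$.
\end{lemma}

\begin{proof}
Let $a=\ip X{M-M^*}$ and $f=\min\{z/b,1\}$, so that $\nabla\mathcal L(M)=\EE\{(H_X(a)-\tau)X\}$. Assumption~\ref{as:x} gives $z^2\le\EE a^2\le\kappa^2z^2$ and $\EE a^4\le2\kappa^4z^4$. By the Paley--Zygmund inequality, $\PP(|a|\ge z/2)\ge9/(32\kappa^4)$. Since $H_X(a)-\tau$ has the sign of $a$, Assumption~\ref{as:noise} and the Cauchy--Schwarz inequality give
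\[
\ip{\nabla\mathcal L(M)}{M-M^*}\ge c_1zf,\qquad\fro{\nabla\mathcal L(M)}\le\kappa^3f .
\]
Hence $\fro{A-M^*}^2\le z^2-c_1\eta f(2z-Df)$.

If $D=b$, the right side equals $(1-8c_*)z^2$. For general $D$ and $z\ge3D/4$, we have $f\ge3/4$ and $2z-Df\ge D/2$, so the right side is at most $(1-3c_*)D^2$. If $z<3D/4$, then $\fro{A-M^*}\le z+\eta\kappa^3\le(3/4+1/15)D$.
\end{proof}

\begin{lemma}\label{lem:stage}
Let $\delta\in(0,1/2]$, $K=200/\delta$ and $\lambda=2K\varepsilon\sqrt L/\delta$. Suppose that $k=d$ or $k\ge32K^2r/\delta^4$. For any $M,\eta,n$, with probability at least $1-11e^{-k/32}$,
\[
\fro{M^+-M^*}\le(1+5\delta)\fro{A-M^*}+3\Big(\sum_{\sigma_i\le\lambda}\sigma_i^2\Big)^{1/2}+5\sqrt r\,\varepsilon .
\]
\end{lemma}

\begin{proof}
Write $N=\hA-A$ for the noise in the current batch. By Lemma~\ref{lem:noise}, $\|N\|\le\varepsilon\sqrt L$ in every search batch and $\|N\|\le\varepsilon$ in the two large batches. These bounds fail with total probability at most $(L+2)e^{-d}\le5e^{-k}$, because $L+2\le\log_2(d/k)+5\le d-k+5$.

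Let $P=QQ^\top$ and $P^\perp=I-P$. If $k=d$, then $P=I$, and Step 3 with $M^\circ=M^*$ proves the claim. So assume $k\ge32K^2r/\delta^4$, and put
\[
s=\lfloor k/4\rfloor,\qquad\theta=K\max\{\sigma_{s+1}(A),\,\varepsilon\sqrt L\}.
\]
Split the singular triples of $A$ into three blocks.
\begin{itemize}
\item The top block $A_1=U\Sigma V^\top$ contains the singular values above $\theta$. There are at most $s$ of them.
\item The middle block $(U_{\rm m},\Sigma_{\rm m},V_{\rm m})$ contains the other triples among the first $s$. It has $\|\Sigma_{\rm m}\|\le\theta$.
\item The low block $(U_{\rm l},\Sigma_{\rm l},V_{\rm l})$ contains the rest. It has $\|\Sigma_{\rm l}\|\le\theta/K$.
\end{itemize}
A middle block was also used by \citet{bdwy} to weaken gap conditions.

\medskip\noindent\emph{Step 1: the search finds the top block.} This step is void if that block is empty. We construct matrices $W_\ell$ with columns in the span of $Q_\ell$ and with $V^\top W_\ell=I$. For odd $\ell$, exchange the roles of left and right singular vectors throughout. Put
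\[
p_\ell=\|V_{\rm m}^\top W_\ell\|,\qquad q_\ell=\|V_{\rm l}^\top W_\ell\|,\qquad w_\ell=1+p_\ell+q_\ell,\qquad u_\ell=\sqrt{d/k}\;2^{-\ell/2}.
\]
Then $\|W_\ell\|\le w_\ell$, and the choice of $L$ gives $1/2<u_{L-1}\le1$.

Let $\Omega_1=[V,V_{\rm m}]^\top\Omega$, an $s\times k$ standard Gaussian matrix. By \eqref{eq:gauss}, with probability at least $1-2e^{-k/32}$, we have $\sigma_s(\Omega_1)\ge\sqrt k/4$ and $\|\Omega\|\le9\sqrt d/4$. Take $W_0=\Omega\Omega_1^\dagger\binom I0$. Then $p_0=0$ and $w_0\le10u_0$.

Suppose that $\ell<L$ and $w_\ell\le10u_\ell$. The matrix $W_\ell$ is independent of the current batch. Lemma~\ref{lem:noise} with $x=k2^{\ell/2}$ shows that, with conditional probability at least $1-e^{-x}$,
\[
\frac{\|[U,U_{\rm m}]^\top NW_\ell\|}{\theta}\le\frac{w_\ell}{K}\sqrt{\frac xd}\le\frac{10}K2^{-\ell/4}=:\zeta_\ell .
\]
These failure probabilities sum to at most $4e^{-k}$, and $\sum_\ell\zeta_\ell\le63/K$.

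Let $F=\hA W_\ell\Sigma^{-1}$. Since $\|\Sigma^{-1}\|\le1/\theta$,
\[
\|U^\top F-I\|\le\zeta_\ell,\qquad\|U_{\rm m}^\top F\|\le p_\ell+\zeta_\ell,\qquad\|U_{\rm l}^\top F\|\le(q_\ell+w_\ell)/K .
\]
Set $W_{\ell+1}=F(U^\top F)^{-1}$. Its columns lie in the span of $Q_{\ell+1}$, and
\[
1+p_{\ell+1}\le\frac{1+p_\ell}{1-\zeta_\ell},\qquad q_{\ell+1}\le\frac{4w_\ell}K\le\frac{40u_\ell}K .
\]
Iterating the first inequality gives $p_{\ell+1}\le(1-63/K)^{-1}-1\le126/K$. If $\ell+1<L$, then $u_{\ell+1}>1/2$, so $w_{\ell+1}\le2+40u_\ell/K\le10u_{\ell+1}$. This closes the induction.

Since $L$ is even and $u_{L-1}\le1$, the matrix $W=W_L$ satisfies
\begin{equation}\label{eq:W}
V^\top W=I,\qquad\|W-V\|\le166/K\le\delta .
\end{equation}

\noindent\emph{Step 2: projection.} Let $M^\circ$ be the part of $M^*$ with singular values above $2\theta/\delta$, and let $V^\circ$ contain its right singular vectors. Put $E=A-M^\circ$ and $R=A-A_1$. Then $RV=0$ and $\|R\|\le\theta$.

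Mirsky's inequality states that $\fro E^2\ge\sum_i\{\sigma_i(A)-\sigma_i(M^\circ)\}^2$. Each $\sigma_i(M^\circ)$ is zero or exceeds $2\theta$. So every index with $\sigma_i(A)\le\theta$ contributes at least $\sigma_i(A)^2$, and therefore $\fro R\le\fro E$. With $\Pi=I-VV^\top$ we have $A\Pi=R=R\Pi$, whence
\[
(2\theta/\delta)\fro{\Pi V^\circ}\le\fro{M^\circ\Pi}\le2\fro E,\qquad\fro{RV^\circ}\le\theta\fro{\Pi V^\circ}\le\delta\fro E .
\]

In the refinement batch, $P^\perp\hA W=0$ and $\hA W=U\Sigma+R(W-V)+NW$. Thus
\[
P^\perp A_1=-P^\perp\{R(W-V)+NW\}V^\top .
\]
By \eqref{eq:W} and the previous bounds, $\fro{P^\perp AV^\circ}\le2\delta\fro E+2\sqrt r\,\varepsilon$. Moreover,
\[
\fro{PA-M^\circ}^2=\fro{PE}^2+\fro{P^\perp M^\circ}^2,\qquad\fro{P^\perp M^\circ}\le\fro{P^\perp E}+\fro{P^\perp AV^\circ}.
\]
The triangle inequality in $\RR^2$ now gives
\begin{equation}\label{eq:proj}
\fro{PA-M^\circ}\le(1+2\delta)\fro E+2\sqrt r\,\varepsilon .
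\end{equation}

\noindent\emph{Step 3: thresholding.} We use a standard argument for the nuclear norm; see \citet{klt}. Soft-thresholding satisfies $PA+PN-M^+=\varepsilon Z$ for a sub-gradient $Z$ of $\|\cdot\|_*$ at $M^+$.

Let $\Delta=M^+-M^\circ$. Let $\Delta_2$ be obtained by projecting $\Delta$ on both sides onto the orthogonal complements of the singular spaces of $M^\circ$. Then $\Delta_1=\Delta-\Delta_2$ has rank at most $2r$, and
\[
\ip Z\Delta\ge\|M^+\|_*-\|M^\circ\|_*\ge\|\Delta_2\|_*-\|\Delta_1\|_* .
\]
Since $\|PN\|\le\varepsilon$,
\[
\fro\Delta^2=\ip{PA-M^\circ+PN-\varepsilon Z}\Delta\le\fro{PA-M^\circ}\fro\Delta+2\varepsilon\|\Delta_1\|_* .
\]
It follows that $\fro{M^+-M^\circ}\le\fro{PA-M^\circ}+3\sqrt r\,\varepsilon$.

\medskip\noindent\emph{Step 4: conclusion.} Let $z=\fro{A-M^*}$. Step 3 and \eqref{eq:proj} give
\[
\fro{M^+-M^*}\le(1+2\delta)z+3\fro{M^*-M^\circ}+5\sqrt r\,\varepsilon .
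\]
By Weyl's inequality, $\sigma_{s+1}(A)\le\sigma_{s+1-r}(A-M^*)\le z\sqrt{8/k}$. The condition on $k$ therefore implies
\[
\fro{M^*-M^\circ}\le\Big(\sum_{\sigma_i\le\lambda}\sigma_i^2\Big)^{1/2}+\frac{2K\sqrt r}{\delta}\,\sigma_{s+1}(A)\le\Big(\sum_{\sigma_i\le\lambda}\sigma_i^2\Big)^{1/2}+\delta z .\qedhere
\]
\end{proof}

We now prove the theorem. Take $\delta=c_*/10$ and $C_0=32K^2/\delta^4$, so that $(1+5\delta)(1-c_*)\le1-c_*/2$. At most $C\log(TD_0/b)$ stages are completed by time $T$. By a union bound, Lemma~\ref{lem:stage} holds in all of them with the stated probability. Write $z_j=\fro{M^{(j)}-M^*}$, and let $\varepsilon_{(j)}$ and $\lambda_{(j)}$ be the values of $\varepsilon$ and $\lambda$ in stage $j$.

\medskip\noindent{\sc First Phase Analysis.} The last two terms in Lemma~\ref{lem:stage} sum to at most $8\sqrt r\,\lambda_{(j)}$. This is at most $c_*D_j/4$ if $C_2$ is large enough. If $z_j\le D_j$, Lemmas~\ref{lem:pop} and~\ref{lem:stage} give
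\[
z_{j+1}\le(1-c_*/2)D_j+c_*D_j/4\le D_{j+1}.
\]
By induction, $z_j\le D_j$ for every $j$, including $j\ge J$. Each stage of phase one lasts $3n_0\asymp drL$ rounds, which proves the first claim.

\medskip\noindent{\sc Second Phase Analysis.} Let $\gamma=1+c_*/8$, so that $1-c_*/2\le\gamma^{-3}$. For $j\ge J$ we have $z_j\le b$, and the second part of Lemma~\ref{lem:pop} applies. We square the resulting recursion using
\[
\{(1-c_*/2)x+y\}^2\le(1-c_*/2)x^2+2y^2/c_* .
\]
This gives
\[
z_{j+1}^2\le\gamma^{-3}z_j^2+CB_j,\qquad B_j=r\varepsilon_{(j)}^2+\sum_{\sigma_i>0}\min\{\sigma_i^2,\lambda_{(j)}^4/\sigma_i^2\}.
\]
Since $n_j\asymp drL\gamma^{j-J}$, we have $B_l\le C\gamma^{2(j-l)}B_j$ for $J\le l\le j$. Unrolling the recursion yields
\[
z_j^2\le\gamma^{-3(j-J)}b^2+CB_j\le Cb^2(drL/n_j)^2+CB_j .
\]
If round $t$ belongs to stage $j\ge J$, then $\bar t\le drL+3\sum_{l=J}^jn_l\le Cn_j$. Hence $\varepsilon_{(j)}^2\le Cb^2d/\bar t$ and $\lambda_{(j)}\le C\lambda_t$. This proves \eqref{eq:oracle}. \qed

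\section{Discussions}\label{sec:disc}

Low-rank truncation loses information while a singular direction is being found. Once the direction is well above the threshold, it loses nothing at the level of rates. The cost of the search is a factor $\log(d^2/S)$ in sample size, and no other use of the memory avoids it.

The results have several limits. We analyze a staged method, and we make no convergence claim for the single-sample Riemannian recursion of \citet{sxz}. Our method needs $\kappa$, $b$ and upper bounds on the rank and the initial error. Its constants are large and have not been optimized, and we report no experiments. For $S$ within logarithmic factors of $d^2$, the upper and lower bounds can differ by a factor $\log\log T$. Matrix completion designs, very unbalanced matrices and the sharp constant for growing rank remain open.

\begin{thebibliography}{99}\small
\bibitem[Allen-Zhu and Li(2017)]{al} Z. Allen-Zhu and Y. Li. First efficient convergence for streaming $k$-PCA: a global, gap-free, and near-optimal rate. \emph{FOCS}, 2017.
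\bibitem[Balcan et~al.(2016)]{bdwy} M.-F. Balcan, S. Du, Y. Wang and A. W. Yu. An improved gap-dependency analysis of the noisy power method. \emph{COLT}, 2016.
\bibitem[Barnes et~al.(2020)]{bho} L. P. Barnes, Y. Han and A. \"Ozg\"ur. Lower bounds for learning distributions under communication constraints via Fisher information. \emph{JMLR}, 21, 2020.
\bibitem[Ben Arous et~al.(2021)]{bgj} G. Ben Arous, R. Gheissari and A. Jagannath. Online stochastic gradient descent on non-convex losses from high-dimensional inference. \emph{JMLR}, 22, 2021.
\bibitem[Cand\`es and Plan(2011)]{cp} E. Cand\`es and Y. Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory}, 57, 2011.
\bibitem[Davidson and Szarek(2001)]{ds} K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces I}, 2001.
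\bibitem[Dudeja and Hsu(2024)]{dh} R. Dudeja and D. Hsu. Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. \emph{Ann. Statist.}, 52, 2024.
\bibitem[Han et~al.(2022)]{hsz} Q. Han, W. W. Sun and Y. Zhang. Online statistical inference for matrix contextual bandit. arXiv:2212.11385, 2022.
\bibitem[Hardt and Price(2014)]{hp} M. Hardt and E. Price. The noisy power method: a meta algorithm with applications. \emph{NeurIPS}, 2014.
\bibitem[Jain et~al.(2016)]{jjkns} P. Jain, C. Jin, S. Kakade, P. Netrapalli and A. Sidford. Streaming PCA: matching matrix Bernstein and near-optimal finite sample guarantees for Oja's algorithm. \emph{COLT}, 2016.
\bibitem[Jin et~al.(2016)]{jkn} C. Jin, S. Kakade and P. Netrapalli. Provable efficient online matrix completion via non-convex stochastic gradient descent. \emph{NeurIPS}, 2016.
\bibitem[Kacham and Woodruff(2023)]{kw} P. Kacham and D. Woodruff. Lower bounds on adaptive sensing for matrix recovery. \emph{NeurIPS}, 2023.
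\bibitem[Koltchinskii et~al.(2011)]{klt} V. Koltchinskii, K. Lounici and A. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.}, 39, 2011.
\bibitem[Li et~al.(2023)]{lccx} J. Li, J.-F. Cai, Y. Chen and D. Xia. Online tensor learning: computational and statistical trade-offs, adaptivity and optimal regret. arXiv:2306.03372, 2023.
\bibitem[Meckes(2019)]{meckes} E. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
\bibitem[Mitliagkas et~al.(2013)]{mcj} I. Mitliagkas, C. Caramanis and P. Jain. Memory limited, streaming PCA. \emph{NeurIPS}, 2013.
\bibitem[OpenAI(2026)]{oai} OpenAI. Memory and precision in noiseless Gaussian regression. Preprint, github.com/openai/math, 2026.
\bibitem[Otto and Villani(2000)]{ov} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173, 2000.
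\bibitem[Sharan et~al.(2019)]{ssv} V. Sharan, A. Sidford and G. Valiant. Memory-sample tradeoffs for linear regression with small error. \emph{STOC}, 2019.
\bibitem[Shen et~al.(2023)]{slcx} Y. Shen, J. Li, J.-F. Cai and D. Xia. Computationally efficient and statistically optimal robust high-dimensional linear regression. arXiv:2305.06199, 2023.
\bibitem[Shen et~al.(2024)]{sxz} Y. Shen, D. Xia and W.-X. Zhou. Online quantile regression. arXiv:2402.04602, 2024.
\bibitem[Simchowitz et~al.(2018)]{ser} M. Simchowitz, A. El Alaoui and B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. \emph{STOC}, 2018.
\bibitem[Steinhardt and Duchi(2015)]{sd} J. Steinhardt and J. Duchi. Minimax rates for memory-bounded sparse linear regression. \emph{COLT}, 2015.
\bibitem[Talagrand(1996)]{tal} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6, 1996.
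\bibitem[Tropp(2012)]{tropp} J. Tropp. A comparison principle for functions of a uniformly random subspace. \emph{Probab. Theory Related Fields}, 153, 2012.
\bibitem[Wei et~al.(2026)]{wlww} Z. Wei, J. Li, L. Wang and W. B. Wu. Finite-sample distribution theory and efficient large-scale inference for online quantile regression. arXiv:2610.05869, 2026.
\bibitem[Zhou and Lin(2026)]{zl} Z. Zhou and N. Lin. Adaptive iterative hard thresholding for online high-dimensional quantile regression. arXiv:2606.28652, 2026.
\end{thebibliography}

\appendix
\section{Proof of Main Results}

\subsection{Proof of Theorem~\ref{thm:regret}}

With $a=\ip X{M-M^*}$ and $z=\fro{M-M^*}$,
\[
\mathcal L(M)=\EE\int_0^a\{H_X(u)-\tau\}\,du\le\kappa^3\min\{z,z^2/b\}.
\]
Phase one therefore contributes at most $C\,n_0\sum_{j<J}D_j\le C\,drL\,D_0$.

For phase two, sum \eqref{eq:oracle} over $t$ and divide by $b$. The first term contributes at most $Cb\,dr\log T$. For the other two terms,
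\[
\int_0^\infty\min\Big\{\sigma_i^2,\frac{(b^2dL)^2}{x^2\sigma_i^2}\Big\}dx=2b^2dL,\qquad\sum_{\bar t>drL}\frac{b^2(drL)^2}{\bar t^{\,2}}\le b^2drL .
\]
Together they contribute at most $Cb\,drL\le C\,drL\,D_0$. \qed

\subsection{The Information in One Message}

Assume $b=1$ and $r<d$. Let $\pi$ be the law of $\Theta=\sigma UV^\top$, where $U,V\in\RR^{d\times r}$ are independent and uniform among matrices with orthonormal columns. Then $\fro\Theta=\varrho:=\sigma\sqrt r$. We assume that $\varrho$ is below a small constant depending on $h$. Constants in this subsection depend on $h$.

Let $\PP_0$ be the law of $(X,Y)$ when $M^*=0$, and let $\|\cdot\|_p$ denote the $L^p(\PP_0)$ norm. The likelihood ratio for $M^*=\Theta$ is
\[
R_\Theta=\ell(Y,\ip X\Theta),\qquad\ell(y,a)=h(y-a)/h(y).
\]
We have $\partial_a\ell(y,a)=\psi(y-a)\ell(y,a)$. Assumption~\ref{as:reg} therefore gives
\begin{equation}\label{eq:logl}
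|\log\ell(y,a)-a\psi(y)|\le K_h(|a|+a^2).
\end{equation}
It also gives $\sup_{|a'|\le|a|}|\partial_a\ell(y,a')|\le\Lambda(y,a)$, where
\[
\Lambda(y,a)=\big(|\psi(y)|+K_h+K_h|a|\big)\exp\big\{(|\psi(y)|+K_h)|a|+K_ha^2\big\}.
\]
Under $\PP_0$, the variables $\psi(Y)$ and $\ip X\Theta/\varrho$ are independent and sub-Gaussian. Hence, for each fixed $p$ and all small enough $\varrho$,
\begin{equation}\label{eq:moments}
\|\Lambda(Y,\ip X\Theta)\|_p\le C_p,\qquad\|R_\Theta-1\|_p\le C_p\varrho .
\end{equation}
The function $m(Y)=\EE_0[R_\Theta\mid Y]$ does not depend on $\Theta$, because $\fro\Theta$ is constant. By \eqref{eq:logl} and Jensen's inequality, $m\ge1-C\varrho$.

For a message $Z=Z(X,Y)\in\{0,1\}^S$, define
\[
e_\Theta=\EE_0[R_\Theta\mid Z,Y]-m(Y),\qquad f(\Theta)=\|e_\Theta\|_2 .
\]
By \eqref{eq:moments}, $\|e_\Theta\|_p\le2C_p\varrho$.

\begin{lemma}\label{lem:message}
On the support of $\pi$, the function $f$ is $\sqrt{\mathcal I+C\varrho}$-Lipschitz in the Frobenius norm. Moreover, $\EE_\pi f^2\le C\varrho^2S/d^2$.
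\end{lemma}

\begin{proof}
Conditional expectation is a contraction, so $|f(\Theta)-f(\Theta')|\le\|R_\Theta-R_{\Theta'}\|_2$. Let $\Gamma=\Theta-\Theta'$, and let $a=\ip X{\Theta''}$ for a point $\Theta''$ on the segment between $\Theta$ and $\Theta'$. The substitution $y=\xi+a$ gives
\[
\|\partial_a\ell(Y,a)\ip X\Gamma\|_2^2=\EE\bigg[\frac{\psi(\xi)^2\ip X\Gamma^2}{\ell(\xi,-a)}\bigg]\le(\mathcal I+C\varrho)\fro\Gamma^2 .
\]
The last step uses the Cauchy--Schwarz inequality and $\EE\{1/\ell(\xi,-a)-1\}^2\le C\varrho^2$, which follows from \eqref{eq:logl}. Integrating along the segment proves the first claim.

For the second claim, fix $(z,y)$ with $p(z|y):=\PP_0(Z=z\mid Y=y)>0$. Let $\nu$ be the law of $X$ given $(Z,Y)=(z,y)$ under $\PP_0$. Its divergence from the standard Gaussian law is $\log(1/p(z|y))$. By \eqref{eq:T2} there is a coupling of $X\sim\nu$ and a standard Gaussian $X'$ with
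\[
\EE\fro{X-X'}^2\le2\log(1/p(z|y)).
\]
This coupling does not depend on $\Theta$, and
\[
e_\Theta(z,y)=\EE\{\ell(y,\ip X\Theta)-\ell(y,\ip{X'}\Theta)\}.
\]
We have $|\ell(y,a)-\ell(y,a')|\le|a-a'|\{\Lambda(y,a)+\Lambda(y,a')\}$. Put $\bar\Lambda(x,y)=\|\Lambda(y,\ip x\Theta)\|_{L^4(\pi)}$. The Minkowski and H\"older inequalities, together with Lemma~\ref{lem:prior}(a), give
\[
\|e_\Theta(z,y)\|_{L^2(\pi)}\le\frac{6\varrho}d\,\EE\Big[\fro{X-X'}\{\bar\Lambda(X,y)+\bar\Lambda(X',y)\}\Big].
\]
Square this and apply the Cauchy--Schwarz inequality, first for the coupling and then for the average over $(z,y)$. The result is
\[
\EE_\pi f^2\le\frac{C\varrho^2}{d^2}\big\{\EE_0\log^2p(Z|Y)\big\}^{1/2}\big\{\EE_0\bar\Lambda(X,Y)^4\big\}^{1/2}.
\]
The last factor is bounded, by \eqref{eq:moments} and Fubini's theorem. Since $Z$ takes at most $2^S$ values, $\PP_0\{\log(1/p(Z|Y))>S\log2+x\}\le e^{-x}$ for $x\ge0$. So the middle factor is at most $CS$.
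\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} and Theorem~\ref{thm:sharp}(1)}

Rescale so that $b=1$, and replace $r$ by $\min\{r,d-1\}$. Draw $M^*=\Theta\sim\pi$ and condition on the seed. Let $\pi_t$ be the posterior given $Z_1,\dots,Z_t$. Let
\[
I_t=\EE\KL(\pi_t\|\pi)
\]
be the mutual information between $\Theta$ and the record.

\medskip\noindent\emph{The recursion.} Given the earlier strings, $Z_t$ is a fixed function of the fresh pair $(X_t,Y_t)$. Let $e_\Theta$ and $f$ be the quantities associated with this function. Mutual information is at most the average divergence to any reference law. We apply this to $(Z_t,Y_t)$, with the reference law that has density $m(Y)$ with respect to $\PP_0$. Writing $\phi(x)=(1+x)\log(1+x)-x$, the chain rule gives
\begin{equation}\label{eq:chain}
I_t-I_{t-1}\le\EE\int\EE_0\big[m\,\phi(e_\Theta/m)\big]\,d\pi_{t-1}(\Theta).
\end{equation}
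Let $\mathcal W_2$ denote the quadratic Wasserstein distance for the Frobenius norm. Lemma~\ref{lem:message} implies
\begin{equation}\label{eq:post}
\|f\|_{L^2(\pi_{t-1})}\le C\varrho\sqrt S/d+\sqrt{\mathcal I+C\varrho}\;\mathcal W_2(\pi_{t-1},\pi).
\end{equation}

We also need to convert information into accuracy. For any estimate $\hM$ determined by the record, the map $\Theta\mapsto|\ip\Theta{\hM}|/\fro{\hM}$ is $1$-Lipschitz. Lemma~\ref{lem:prior} then gives
\begin{equation}\label{eq:cos}
\EE\cos^2(\hM,\Theta)\le\EE\Big\{\frac6d+\frac{\mathcal W_2(\pi_T,\pi)}\varrho\Big\}^2\le\frac{72}{d^2}+\frac{32I_T}{(d-2)r}.
\end{equation}

\noindent\emph{Proof of Theorem~\ref{thm:lower}.} Let $x=d^2/S$ and $\sigma^2=c'd\log(e+x)/T$, where $c'$ is a small constant. The condition on $T$ ensures that $\varrho^2\le c'$. Use $\phi(y)\le y^2$ and $m\ge1/2$ in \eqref{eq:chain}. Together with \eqref{eq:post} and Lemma~\ref{lem:prior}(b), this gives
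\[
I_t-I_{t-1}\le\frac{C\sigma^2}d\Big(I_{t-1}+\frac{rS}d\Big),\qquad\text{hence}\qquad I_T\le\frac{dr}x\big\{(e+x)^{Cc'}-1\big\}.
\]
Choose $c'\le1/C$. If $x\ge1$, concavity of $y\mapsto y^{Cc'}$ gives $I_T\le3Cc'dr$. If $x<1$, the bound $f\le C\varrho$ gives $I_T\le CT\varrho^2\le Cc'dr$.

For $d\ge24$ and small $c'$, the right side of \eqref{eq:cos} is therefore at most $1/4$. By Markov's inequality, $\cos^2(\hM,\Theta)\le1/2$ with probability at least $1/2$. On this event,
\[
\fro{\hM-\Theta}^2\ge\varrho^2\{1-\cos^2(\hM,\Theta)\}\ge\varrho^2/2 .
\]
The probability bound holds on average over the seed and $\pi$, so it holds for some $M^*$ in the support of $\pi$. \qed

\medskip\noindent\emph{Proof of Theorem~\ref{thm:sharp}(1).} Here $r=1$ and $\varrho=\sigma=d^{-\beta}$. Let $\delta=\epsilon/4$ and $p=3+2/\beta$. For $y\ge-1$,
\[
\phi(y)\le\frac{y^2+|y|^3}2\le\frac{1+\delta}2\,y^2+\delta^{3-p}|y|^p .
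\]
Also, $\|e_\Theta\|_p^p\le C\sigma^p\le C\sigma^2/d^2$. The integrand in \eqref{eq:chain} is thus at most
\[
(1+\delta+o(1))f^2/2+C\sigma^2/d^2 ,
\]
where constants may now depend on $\epsilon$ and $\beta$. Square \eqref{eq:post} using $(x+y)^2\le(1+1/\delta)x^2+(1+\delta)y^2$, and apply the rank-one case of Lemma~\ref{lem:prior}(b). For large $d$,
\[
I_t-I_{t-1}\le(1+3\delta)\frac{\mathcal I\sigma^2}d\Big(I_{t-1}+\frac{CS}d\Big).
\]
By the assumed bound on $T$,
\[
\frac{I_T}d\le\frac{CS}{d^2}\Big(\frac{d^2}S\Big)^{(1+3\delta)(1-4\delta)}\le C\Big(\frac S{d^2}\Big)^{\delta}\longrightarrow0 .
\]
The claim now follows from \eqref{eq:cos}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(2)}

We work in exact arithmetic here and treat rounding in Section~\ref{sec:bits}. Put
\[
k=\Big\lfloor\frac S{d\log^2d}\Big\rfloor,\qquad\mu_0=\frac{\sigma h(0)}{\sqrt{\tau(1-\tau)}},\qquad\eta=\frac{\mu_0}d,\qquad\omega=\frac{\mu_0^2}d,\qquad T_*=\frac{\log(d/k)}\omega .
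\]
Then $k\to\infty$ and $\log(d/k)=(1+o(1))\log(d^2/S)$. Define
\[
g_t=\frac{\tau-\II\{Y_t\le0\}}{\sqrt{\tau(1-\tau)}},\qquad G_t=g_tX_t,\qquad\mathcal G_t=\begin{pmatrix}0&G_t\\G_t^\top&0\end{pmatrix}.
\]

\noindent\emph{The learner.} Start from a uniformly random $W_0\in\RR^{2d\times k}$ with orthonormal columns. Run
\[
W_t=(I+\eta\mathcal G_t)W_{t-1}
\]
for $T_1=\lceil(1+\epsilon/4)T_*\rceil$ rounds. This is Oja's iteration, and our second-moment analysis of it is in the spirit of \citet{jjkns}.

Let $Q$ be $\orth$ of the lower $d$ rows of $W_{T_1}$. Let $\bar G_1$ and $\bar G_2$ be the averages of $G_t$ over two further batches of size $n=\lceil\epsilon T_*/4\rceil$. Let $P$ be the projection onto the span of $\orth(\bar G_1Q)$. Output $\sigma/\mu_0$ times the best rank-one approximation of $P\bar G_2$. This uses $O(dk)$ numbers, and for large $d$ it uses at most $T$ observations.

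\medskip\noindent\emph{One step.} The bounded variable $g_t$ depends on $X_t$ only through $z=u^\top X_tv$. By Stein's identity, $\EE G_t=\mu uv^\top$, where
\[
\mu=\sigma\,\EE h(-\sigma z)/\sqrt{\tau(1-\tau)}=(1+o(1))\mu_0 .
\]
Also $\EE g_t^2=1+o(1)$. With $w_\pm=(u,\pm v)/\sqrt2$, we have $\EE\mathcal G_t=\mu(w_+w_+^\top-w_-w_-^\top)$. Splitting $X_t$ into $zuv^\top$ and an independent remainder shows that, for fixed $x$,
\[
\EE\|\mathcal G_tx\|^2\le d'\|x\|^2,\qquad\EE\ip{w_\pm}{\mathcal G_tx}^2\le C\|x\|^2,
\]
where $d'=d\,\EE g_t^2+C=(1+o(1))d$.

\medskip\noindent\emph{Growth of the signal.} Condition on $W_0$. With probability tending to one,
\[
s_0^2:=\|W_0^\top w_+\|^2\ge k/(4d).
\]
Define $x_t=(1+\eta\mu)^{-t}W_tW_0^\top w_+/s_0$. This vector lies in the column span of $W_t$, with $\|x_0\|=1$ and $\ip{w_+}{x_0}=s_0$. The sequence $\ip{w_+}{x_t}$ is a martingale. Put
\[
a_t^\pm=\EE\ip{w_\pm}{x_t}^2,\qquad N_t=\EE\|x_t\|^2,\qquad\gamma=\frac{1+\eta^2d'}{(1+\eta\mu)^2}=1-(1+o(1))\omega .
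\]
The one-step bounds give
\[
N_{t+1}\le\gamma N_t+2\eta\mu\,a_t^+,\qquad a_{t+1}^+\le a_t^++\frac{C\omega}dN_t,\qquad a_{t+1}^-\le\gamma a_t^-+\frac{C\omega}dN_t .
\]
The sequence $a_t^+$ is nondecreasing; write $\bar a=a^+_{T_1}$. For large $d$, the first inequality gives $N_t\le\gamma^t+3\bar a$ for $t\le T_1$. Since $\omega T_1=O(\log d)$,
\[
\frac{C\omega}d\sum_{t<T_1}N_t\le\frac Cd+o(1)\,\bar a .
\]
As $1/d=o(s_0^2)$, the second inequality gives $\bar a=(1+o(1))s_0^2$. Furthermore,
\[
\gamma^{T_1}\le(k/d)^{1+\epsilon/4-o(1)}=o(s_0^2).
\]
Therefore
\[
\ip{w_+}{x_{T_1}}=(1+o_\PP(1))s_0,\qquad\ip{w_-}{x_{T_1}}=o_\PP(s_0),\qquad\|x_{T_1}\|=O_\PP(s_0).
\]
The lower half $y$ of $x_{T_1}$ lies in the span of $Q$, and $\ip vy=\ip{w_+-w_-}{x_{T_1}}/\sqrt2$. It follows that $\|y\|/|\ip vy|=O_\PP(1)$.

\medskip\noindent\emph{The last two batches.} By Lemma~\ref{lem:noise} at $M=0$,
\[
\|\bar G_i-\mu uv^\top\|=O_\PP(\sqrt{d/n})=o_\PP(\mu),\qquad i=1,2,
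\]
because $\log(d/k)\to\infty$. From $(I-P)\bar G_1y=0$ we obtain $\|(I-P)u\|=o_\PP(1)$. Hence $\|P\bar G_2-\mu uv^\top\|=o_\PP(\mu)$. Taking the best rank-one approximation at most doubles this error and leaves a difference of rank at most two. So the Frobenius error is also $o_\PP(\mu)$. All the bounds are uniform in $u,v$. \qed

\subsection{Finite Precision and Proof of Corollary~\ref{cor:minimax}}\label{sec:bits}

The lower bound in Corollary~\ref{cor:minimax} is Theorem~\ref{thm:lower}. For the upper bound, take $b=D_0=1$ and $M^{(0)}=0$, so that $t_1=0$. The state consists of counters, the two factors of $M$, the latest product (which determines $Q_\ell$), and one running sum. The matrices $\Omega$ come from the seed.

Round every stored entry to a multiple of $T^{-C}$, recalling that $T\ge d$. For large $C$, rounding has two effects in a completed stage.
\begin{itemize}
\item Each computed product is the exact product for a matrix $\hA+N'$ with $\|N'\|\le\eta/T$. This only increases the constant $C_1$ in Lemma~\ref{lem:noise}.
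\item The stored iterate is within $1/T\le C\varepsilon$ of $M^+$ in Frobenius norm. This only increases the constant in the last term of Lemma~\ref{lem:stage}.
\end{itemize}
So Theorem~\ref{thm:upper} remains valid. With probability at least $1-1/T$, we have $\max_{t\le T}\fro{X_t}\le T^2$. On this event and the event of Theorem~\ref{thm:upper}, all stored entries are at most $T^{O(1)}$. Thus $C'dk\log T$ bits suffice, for some constant $C'$.

Take $k=\lfloor S/(C'd\log T)\rfloor$. The lower restriction on $S$ gives $k\ge C_0r$ and makes the total failure probability at most $1/3$. The upper restriction gives $L\le C\log(d^2/S)$. Corollary~\ref{cor:rates} completes the proof.

For Theorem~\ref{thm:sharp}(2), round to multiples of $d^{-C}$. For large $d$,
\[
\EE\|(I+\eta\mathcal G_t)x\|^2\le(1+4\omega)\|x\|^2,\qquad(1+4\omega)^{T_1}=d^{O(1)},\qquad T_1=d^{O(1)} .
\]
Each rounding error is independent of the later factors. So for large $C$, rounding changes $W_{T_1}$ by $o_\PP(1/d)$ in Frobenius norm, which is negligible compared with $s_0$. By Markov's inequality, all entries remain polynomially bounded with probability tending to one. The last two batches are handled as above. The learner uses $O(dk\log d)$ bits, which is at most $S$ for large $d$. \qed

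\section{Technical Lemmas}

We use two published results. First, a standard Gaussian $m\times m'$ matrix $\Omega$ with $m\le m'$ satisfies each of the inequalities
\begin{equation}\label{eq:gauss}
\|\Omega\|\le\sqrt{m'}+\sqrt m+x,\qquad\sigma_m(\Omega)\ge\sqrt{m'}-\sqrt m-x
\end{equation}
with probability at least $1-e^{-x^2/2}$ \citep{ds}. Second, the inequality
\begin{equation}\label{eq:T2}
\mathcal W_2^2(\nu,\nu_0)\le(2/\mathsf r)\KL(\nu\|\nu_0)
\end{equation}
holds for all probability measures $\nu$ in each of the following cases.
\begin{itemize}
\item The measure $\nu_0$ is standard Gaussian and $\mathsf r=1$ \citep{tal}.
\item The measure $\nu_0$ is the normalized volume on a compact connected manifold with Ricci curvature at least $\mathsf r>0$, and $\mathcal W_2$ uses geodesic distance \citep{ov}.
\end{itemize}
One may take $\mathsf r=d-2$ for the unit sphere in $\RR^d$, and $\mathsf r=(d-2)/4$ for $SO(d)$ with the Frobenius metric \citep[Chapter~5]{meckes}. A product of two such manifolds has the same lower bound.

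\begin{lemma}\label{lem:noise}
Under Assumption~\ref{as:x}, there is $C_1$ depending only on $\kappa$ with the following property. Let $N=\hA-\EE\hA$, for $\hA$ in \eqref{eq:hatA} with $|\mathcal D|=n$. If $x\ge1$ and $U,W$ are fixed matrices with at most $x$ columns each, then
\[
\PP\big\{\|U^\top NW\|>C_1\eta\sqrt{x/n}\,\|U\|\|W\|\big\}\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Assume $\|U\|=\|W\|=1$. For unit vectors $p$ and $q$, the variable $p^\top U^\top NWq/\eta$ is an average of $n$ independent centered variables with sub-Gaussian norm $O(\kappa)$. This is because the indicator factor in \eqref{eq:hatA} is at most one in absolute value. Apply Hoeffding's inequality and a union bound over $1/4$-nets of the two unit spheres. The nets form at most $81^x$ pairs, and the operator norm is at most twice the maximum over these pairs.
\end{proof}

\begin{lemma}\label{lem:prior}
Let $d\ge3$ and $r<d$, and let $\pi$ be the law of $\Theta=\sigma UV^\top$ defined above.
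\begin{enumerate}
\item[(a)] For every matrix $\Gamma$, we have $\|\ip\Gamma\Theta\|_{L^4(\pi)}\le6\sigma\sqrt r\,\fro\Gamma/d$.
\item[(b)] For every law $\pi'$, we have $\mathcal W_2^2(\pi',\pi)\le16\sigma^2\KL(\pi'\|\pi)/(d-2)$. If $r=1$, the constant $16$ may be replaced by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the Gaussian comparison argument of \citet{tropp}. A standard Gaussian $G\in\RR^{d\times r}$ has polar form $G=UR$, with $U$ uniform and independent of $R$. By invariance, $\EE R=mI$ with $m=\EE\|G\|_*/r$. We have
\[
\EE\fro G^2=dr,\qquad\EE\operatorname{tr}\{(G^\top G)^2\}=dr(d+r+1)\le3d^2r .
\]
H\"older's inequality gives $(dr)^3\le(mr)^2\cdot3d^2r$, that is, $m^2\ge d/3$.

For independent copies $G_1=UR_1$ and $G_2=VR_2$, we have $\EE[G_1G_2^\top\mid U,V]=m^2UV^\top$. By Jensen's inequality,
\[
m^8\,\EE\ip\Gamma{UV^\top}^4\le\EE\ip\Gamma{G_1G_2^\top}^4=3\,\EE\fro{\Gamma G_2}^4\le9r^2\fro\Gamma^4 .
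\]
The claim follows because $3\sqrt3\le6$.

(b) Write $U$ and $V$ as the first $r$ columns of independent Haar matrices $O_1,O_2\in SO(d)$. Lift $\pi'$ to $SO(d)^2$ with the same density, which preserves the divergence. Then
\[
\fro{\Theta-\Theta'}^2\le2\sigma^2\big(\fro{O_1-O_1'}^2+\fro{O_2-O_2'}^2\big).
\]
Euclidean distance is at most geodesic distance, so \eqref{eq:T2} with $\mathsf r=(d-2)/4$ gives the first bound.

For $r=1$, lift instead to a product of two spheres. Since $(1-\ip u{u'})(1-\ip v{v'})\ge0$,
\[
\fro{uv^\top-u'v'^\top}^2=2-2\ip u{u'}\ip v{v'}\le\|u-u'\|^2+\|v-v'\|^2 .
\]
Now apply \eqref{eq:T2} with $\mathsf r=d-2$.
\end{proof}

\end{document}
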